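\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\nm}{\mathrm{nm}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ula}{{\underline{\lambda}}}
\newcommand{\umu}{{\underline{\mu}}}
\newcommand{\unu}{{\underline{\nu}}}
\newcommand{\urho}{{\underline{\rho}}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
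\theoremstyle{definition}
\newtheorem*{example}{Example}

\begin{document}
\title[Spherical functions of $GL_{2n}(\F_q)/GL_n(\F_{q^2})$]
{Spherical functions of the finite symmetric space
$GL_{2n}(\F_q)/GL_n(\F_{q^2})$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all the spherical functions of the Gelfand pair
$(GL_{2n}(\F_q),GL_n(\F_{q^2}))$, for every $n$ and every $q$, in terms of
Soto-Andrade sums, Green polynomials and Macdonald polynomials.
\end{abstract}
\maketitle

\section{Introduction}
Let $q$ be \textbf{any} prime power and $n$ a positive integer. Restriction of
scalars makes $H_n=GL_n(\F_{q^2})$ a subgroup of $G_n=GL_{2n}(\F_q)$, and the
character $\Ind_{H_n}^{G_n}(1)$ is multiplicity-free \cite{ils}. Each of its
constituents $\chi$ has a \textbf{spherical function}
\begin{equation}\label{avg}
\omega_\chi(g)=\frac{1}{|H_n|}\sum_{h\in H_n}\chi(gh).
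\end{equation}
Our purpose is to give a closed formula for $\omega_\chi(g)$, valid for all
$\chi$ and all $g$. In other language, we find the character table of the
commutative association scheme $G_n/H_n$.

We use the following model. Fix $\alpha\in\F_{q^2}\setminus\F_q$ and put
$\bar\alpha=\alpha^q$. Then $G_n/H_n$ is the conjugacy class
\[ \Omega_n=\{I\in G_n\mid (I-\alpha)(I-\bar\alpha)=0\}, \]
and an $H_n$-bi-invariant function on $G_n$ amounts to a $G_n$-invariant
function of pairs $(I,I')\in\Omega_n^2$. The orbit of a pair can be read off
from the two operators
\begin{equation}\label{xpi}
x=\frac{(I-I')^2}{(\alpha-\bar\alpha)^2},\qquad
\pi=\frac{II'-I'I}{(\alpha-\bar\alpha)^2}.
\end{equation}

The problem belongs to Bannai's programme of computing the character tables of
commutative association schemes (see \cite{bannai} and \cite[\S3]{mt}). The
multiplicity-free actions of linear groups listed by Inglis, Liebeck and Saxl
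\cite{ils} include four families with irreducible stabilizer:
\begin{gather*}
GL_{2n}(\F_q)/Sp_{2n}(\F_q),\qquad GL_n(\F_{q^2})/GL_n(\F_q),\\
GL_n(\F_{q^2})/U_n(\F_q),\qquad GL_{2n}(\F_q)/GL_n(\F_{q^2}).
\end{gather*}
The spherical functions of the first were found by Bannai, Kawanaka and Song
\cite{bks}, and He \cite{he} recast their answer as a characteristic map
involving Macdonald polynomials. The second and third were treated by Henderson
\cite{hsph}. For the fourth, the constituents of $\Ind_{H_n}^{G_n}(1)$ were
found by Bannai and Tanaka \cite{bt}, and for odd $q$ also by Henderson
\cite{hsymm}. To our knowledge, its spherical functions have been determined
only for $n=1$. That case is the finite upper half plane, whose spherical
functions are the exponential sums of Soto-Andrade \cite{soto} and Evans
\cite{evans}; see also \cite{katzsa,terras}.

Our argument partly resembles the one which Henderson uses in \cite{hpgl,hsymm} to compute
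multiplicities, that is, averages like \eqref{avg} at $g=1$. He trades the
irreducible characters for the basic (Deligne--Lusztig) characters, where
Lusztig's work \cite{lsymm} leads to products over the semisimple parameters
$\xi$, and then returns by one combinatorial identity for each $\xi$. For
$g\neq1$ both steps need new arguments. We build basic functions out of the
case $n=1$ over extension fields, and show geometrically that they are
orthogonal to all Deligne--Lusztig characters outside one series. In the return
step, the characters of symmetric groups are replaced by the power-sum
coefficients of Macdonald polynomials, at four different specializations.

Some further ingredients have precedents. Our product of bi-invariant
functions is a case of Grojnowski's induction on symmetric spaces \cite{groj},
and twisting an induced sheaf by a permutation is Lusztig's device
\cite{lgreen}. Zelingher \cite{zel} expresses matrix Kloosterman sums through
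one-variable sums and Hall--Littlewood polynomials in a similar way. The
reduction to rank one is a finite counterpart of the formula of Berezin and
Karpelevich for complex Grassmannians \cite{bk}.

The general answer is Theorem \ref{main}. As a sample, take a \textbf{cuspidal}
constituent $\chi$. It comes from a character $\theta$ of $\F_{q^{2n}}^\times$
which is in general position and trivial on $\F_{q^n}^\times$. Then
$\omega_\chi(I,I')=0$ unless the eigenvalues of $x$ are all conjugate over
$\F_q$. If they are the conjugates of an element $y\neq0,1$ of degree $n$, then
\begin{equation}
\omega_\chi(I,I')=\frac{(-1)^{n-1}}{(q^n+1)\prod_{i=1}^{n-1}(q^{2i}-1)}
\sum_{i=0}^{n-1}\ \sum_{\substack{v\in\F_{q^{2n}}\\ v^{q^n+1}=y^{q^i}}}
\theta(1+v).
\end{equation}
Corollary \ref{graphs} gives the whole spectrum of the corresponding graphs on
$\Omega_n$, which for $n=1$ are the finite upper half plane graphs of
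\cite{terras}.

\section{Notation and Statement of Results}
Partitions and symmetric functions are denoted as in \cite{mac}. In particular,
$n(\lambda)=\sum(i-1)\lambda_i$, and $2\lambda$ and $\lambda\cup\lambda$ are
obtained by doubling and by repeating each part of $\lambda$. Put
\[ \psi_r(w)=\prod_{i=1}^r(w^i-1),\qquad (w;u)_r=\prod_{i=0}^{r-1}(1-wu^i). \]
Let $Q^\mu_\tau(w)$ be the Green polynomial \cite[III.7]{mac}, taken to be $0$
if $|\mu|\neq|\tau|$. For $\mu\vdash r$ one has
$Q^\mu_{(r)}(w)=\prod_{i=1}^{\ell(\mu)-1}(1-w^i)$.

Let $J_\lambda(u,t)$ be the integral form of the Macdonald polynomial, with $u$
in place of the usual $q$. As in \cite[VI.8]{mac}, define polynomials
$X^\lambda_\nu(u,t)$ by
\begin{equation}\label{Xdef}
J_\lambda(u,t)=\sum_{\nu\vdash|\lambda|}z_\nu^{-1}X^\lambda_\nu(u,t)
\prod_j(1-t^{\nu_j})\,p_\nu .
\end{equation}
The specialization formula \cite[VI(8.8)]{mac} reads
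\begin{equation}\label{spec}
\sum_\nu z_\nu^{-1}X^\lambda_\nu(u,t)\prod_j(1-w^{\nu_j})
=\prod_{(i,j)\in\lambda}(t^{i-1}-u^{j-1}w).
\end{equation}

Let $k$ be an algebraic closure of $\F_q$. Following \cite{hpgl}, let $L$ be
the direct limit of the character groups of the $\F_{q^m}^\times$ along the
norm maps, and let $\sigma$ be the $q$-th power map on $k$ and on $L$. An
element $\xi\in L$ fixed by $\sigma^m$ gives a character
$\langle\cdot,\xi\rangle_m$ of $\F_{q^m}^\times$. Write $m_\xi$ for the size of
the $\sigma$-orbit of $\xi$, and, when $q$ is odd, $\eta$ for the element of
order $2$.

The irreducible characters $\chi^\urho$ of $GL_N(\F_q)$ are indexed by the
$\sigma$-invariant families of partitions $\urho=(\rho_\xi)_{\xi\in L}$ of
total size $N$. As in \cite{hpgl}, the trivial character has $\rho_1=(N)$. The
\textbf{weight} of $\chi^\urho$ is the multiset containing each $\xi$ with
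multiplicity $|\rho_\xi|$. If a maximal torus $T$ has rational points
$\prod_j\F_{q^{m_j}}^\times$ and
$\theta=\prod_j\langle\cdot,\xi_j\rangle_{m_j}$, the weight of $(T,\theta)$ is
the multiset of all $\sigma^i(\xi_j)$ with $0\le i<m_j$. We need three facts
from Green's theory (\cite{green}, \cite[Chapter IV]{mac},
\cite[\S2]{hpgl}):
\begin{itemize}
\item $\chi^\urho$ is a linear combination of Deligne--Lusztig characters
$R_T^\theta$ of the same weight;
\item Harish-Chandra induction multiplies the $\chi^\urho$ by the
Littlewood--Richardson rule, separately for each $\sigma$-orbit in $L$;
\item with $h$ running over the hook lengths of $\rho_\xi$,
\begin{equation}\label{degree}
\frac{\chi^\urho(1)}{\psi_N(q)}=q^{-N}
\prod_{\xi\in\langle\sigma\rangle\backslash L}
\frac{q^{-m_\xi n(\rho_\xi')}}{\prod_h(1-q^{-m_\xi h})}.
\end{equation}
\end{itemize}

The theorem of Bannai and Tanaka \cite{bt} says that $\chi^\urho$ occurs in
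$\Ind_{H_n}^{G_n}(1)$ exactly when $\rho_{\xi^{-1}}=\rho_\xi$ for all $\xi$,
$\rho_1$ is even, and (for odd $q$) $\rho_\eta'$ is even. We relabel these
constituents. Let $\Xi$ be a set of representatives for the orbits on $L$ of
the group generated by $\sigma$ and inversion. Let $d=d(\xi)$ be the least
positive integer with $\xi^{q^d}=\xi^{\pm1}$. Let $\cQ_n$ be the set of
families of partitions $\ula=(\lambda_\xi)_{\xi\in\Xi}$ with
$\sum d(\xi)|\lambda_\xi|=n$. The constituents correspond bijectively to the
elements of $\cQ_n$ by the second column of the following table, which also
defines three parameters for each $\xi$.
\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c|ccc|}
\hline
 &\rho_\xi&u_\xi&t_\xi&\gamma_\xi\\ \hline
\xi=1&2\lambda_\xi&q^{-2}&q^{-1}&q^4\\
\xi=\eta&\lambda_\xi\cup\lambda_\xi&q^{-1}&q^{-2}&q^3\\
\xi^{q^d}=\xi\neq\xi^{-1}&\lambda_\xi&q^{-d}&q^{-d}&q^{3d}\\
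\xi^{q^d}=\xi^{-1}\neq\xi&\lambda_\xi&q^{-d}&-q^{-d}&q^{3d}\\ \hline
\end{array}
\end{equation}
In the third row the orbit of $\xi$ consists of two $\sigma$-orbits of size
$d$, and in the fourth it is one $\sigma$-orbit of size $2d$. We write
$\omega^\ula$ for the spherical function labelled by $\ula$.

Next we label the double cosets. The letter $a$ will denote a $\sigma$-orbit in
$k$, of size $|a|$, and we write $0$ and $1$ for $\{0\}$ and $\{1\}$. Put
\[ q_a=q^{|a|}\quad(a\neq0,1),\qquad q_0=q_1=q^2. \]
Let $\cP_n$ be the set of families of partitions $\umu=(\mu_a)$ with
$\sum|a||\mu_a|=n$. Say that $(I,I')$ has \textbf{type} $\umu$ if:
\begin{itemize}
\item for $a\neq0,1$, the operator $x$ has Jordan type $\mu_a\cup\mu_a$ at each
eigenvalue in $a$;
\item for $a=0,1$, the operator $\pi$ has Jordan type $\mu_a\cup\mu_a$ on the
generalized $a$-eigenspace of $x$.
\end{itemize}
We will see in Section 3 that the type gives a bijection
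$G_n\backslash\Omega_n^2\to\cP_n$. We call a pair \textbf{$a$-primary} if
$\mu_a$ is its only nonzero partition. The pairs $(I,I)$ have $\mu_0=(1^n)$.

Now suppose $d(\xi)\mid m$ and $y\in\F_{q^m}$. For $\xi\neq1$ define
\begin{equation}\label{Sdef}
S_m(\xi,y)=\begin{cases}
\displaystyle-\sum_{\substack{v,w\in\F_{q^m}\setminus\{-1\}\\ vw=y}}
\Bigl\langle\frac{1+v}{1+w},\xi\Bigr\rangle_m,&\text{if }\xi^{q^m}=\xi,\\[5ex]
\displaystyle\sum_{\substack{v\in\F_{q^{2m}}\setminus\{-1\}\\ v^{q^m+1}=y}}
\langle1+v,\xi\rangle_{2m},&\text{otherwise.}
\end{cases}
\end{equation}
Since a nontrivial character sums to zero,
\begin{equation}\label{Sfacts}
S_m(\xi,0)=1,\qquad \sum_{y\in\F_{q^m}}S_m(\xi,y)=0.
\end{equation}
Put $\varphi_m(1,y)=1$ for all $y$, and for $\xi\neq1$ put
\[ \varphi_m(\xi,y)=\begin{cases}S_m(\xi,y),&\text{if }y=0,1,\\
S_m(\xi,y)/(q^m+1),&\text{otherwise.}\end{cases} \]

For $\unu\in\cQ_n$ and $1\le j\le\ell(\nu_\xi)$, let
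$m(\xi,j)=d(\xi)(\nu_\xi)_j$. Given
$\mathbf y=(y_{\xi,j})\in\prod_{\xi,j}\F_{q^{m(\xi,j)}}$, let
$\tau_a(\mathbf y)$ be the partition having a part $m(\xi,j)/|a|$ for each
$(\xi,j)$ with $y_{\xi,j}\in a$. The \textbf{basic function} $b_\unu$ is
defined by
\begin{equation}\label{basic}
b_\unu(\umu)=\sum_{\mathbf y}\ \prod_{\xi,j}\varphi_{m(\xi,j)}(\xi,y_{\xi,j})
\prod_aQ^{\mu_a}_{\tau_a(\mathbf y)}(q_a).
\end{equation}
Our main result has the same shape as Green's formula for $\chi^\urho$.

\begin{theorem}\label{main}
For every prime power $q$ and every $\ula\in\cQ_n$,
\[ \omega^\ula=\frac{(-1)^{n+\sum_\xi|\lambda_\xi|}}{\psi_n(q^2)}
\sum_{\unu}\ \prod_{\xi\in\Xi}\Biggl(
\frac{X^{\lambda_\xi}_{\nu_\xi}(u_\xi,t_\xi)}
{z_{\nu_\xi}\,u_\xi^{n(\lambda_\xi')}}
\prod_j(q^{2m(\xi,j)}-1)\Biggr)\,b_\unu, \]
where $\unu$ runs over the elements of $\cQ_n$ with
$|\nu_\xi|=|\lambda_\xi|$ for all $\xi$.
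\end{theorem}

\begin{corollary}\label{graphs}
Let $a\neq0,1$ have size $n$, and join $I,I'\in\Omega_n$ when $(I,I')$ is
$a$-primary. The eigenvalue of this graph on the constituent labelled by $\ula$
is $0$ unless $\ula$ has only one nonzero partition $\lambda_\xi\vdash r$. In
that case it is
\[ (-1)^{n+r}\,\frac{q^{n(n-1)}(q^n+1)}{r}
\prod_{\substack{(i,j)\in\lambda_\xi\\(i,j)\neq(1,1)}}
(t_\xi^{i-1}u_\xi^{1-j}-1)\sum_{y\in a}\varphi_n(\xi,y). \]
\end{corollary}
\begin{proof}
The eigenvalue is the value of $\omega^\ula$ times the valency, which is
$|H_n|/(q^n-1)$ by Section 3. Only a family $\unu$ with a single part
contributes to that value. To find $X^\lambda_{(r)}$, divide \eqref{spec} by
$1-w$ and set $w=1$.
\end{proof}

\begin{example}
Let $n=q=2$. Let $\xi,\zeta\in\Xi$ have orders $3$ and $5$, and let
$a=\F_4\setminus\F_2$. Writing the partitions as exponents, we obtain from
Theorem \ref{main} the following values.
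\[ \renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c|cccccc|}
\hline
\ula&\text{degree}&0^{(1^2)}&0^{(2)}&1^{(1^2)}&1^{(2)}&0^{(1)}1^{(1)}&a^{(1)}\\
\hline
1^{(2)}&1&1&1&1&1&1&1\\
\xi^{(2)}&7&1&\frac7{15}&1&\frac7{15}&-\frac35&-\frac1{15}\\
1^{(1^2)}&20&1&\frac1{15}&1&\frac1{15}&\frac3{10}&-\frac16\\
\xi^{(1^2)}&28&1&-\frac15&1&-\frac15&-\frac1{10}&\frac1{10}\\
1^{(1)}\xi^{(1)}&35&1&\frac15&-1&-\frac15&0&0\\
\zeta^{(1)}&21&1&-\frac13&-1&\frac13&0&0\\ \hline
\text{valency}&&1&15&1&15&20&60\\ \hline
\end{array} \]
The isomorphism $GL_4(\F_2)\cong A_8$ provides a check. It carries $\Omega_2$
to the class of $3$-cycles, and the first four rows are indeed the spherical
functions of the Johnson scheme $J(8,3)$.
\end{example}

We will prove Theorem \ref{main} in a multiplicative form. Let $\cH_n$ be the
space of $G_n$-invariant complex functions on $\Omega_n^2$, with inner product
$\langle f,f'\rangle=|G_n|^{-1}\sum_{I,I'}f(I,I')\overline{f'(I,I')}$. The
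spherical functions are an orthogonal basis, and
\begin{equation}\label{norm}
\langle\omega_\chi,\omega_\chi\rangle=\frac{|G_n|}{|H_n|^2\chi(1)}.
\end{equation}
They are real-valued, because $(I,I')$ and $(I',I)$ have the same type. Make
the orthogonal sum $\cH=\bigoplus_{n\ge0}\cH_n$ a graded algebra by the rule
\[ (f\cdot f')(I,I')=\sum_Wf(I|_W,I'|_W)\,f'(I|_{V/W},I'|_{V/W}), \]
where $W$ runs over the subspaces of $V=\F_q^{2n}$ stable under $I$ and $I'$.
Let $p_r(a)\in\cH_{r|a|}$ be the function with value
$Q^{\mu_a}_{(r)}(q_a)$ on $a$-primary pairs of type $\umu$, and $0$ on all
other pairs. Put $p_\tau(a)=\prod_jp_{\tau_j}(a)$.

\begin{theorem}\label{hall}
\begin{enumerate}
\item $\cH$ is the polynomial algebra on the $p_r(a)$. The monomial
$\prod_ap_{\tau_a}(a)$ takes the value $\prod_aQ^{\mu_a}_{\tau_a}(q_a)$ at
$\umu$. These monomials are orthogonal, with squared norms
$\prod_a\bigl(z_{\tau_a}\prod_j(q_a^{(\tau_a)_j}-1)^{-1}\bigr)$.
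\item A product $\omega_{\chi_1}\cdot\omega_{\chi_2}$ is a nonnegative linear
combination of the $\omega_\chi$ for which $\chi$ occurs in the Harish-Chandra
induction of $\chi_1\otimes\chi_2$.
\end{enumerate}
\end{theorem}

By (1) we have $b_\unu=\prod_{\xi,j}b_{m(\xi,j)}(\xi)$, where
\[ b_m(\xi):=\sum_{a\subset\F_{q^m}}
\Bigl(\sum_{y\in a}\varphi_m(\xi,y)\Bigr)p_{m/|a|}(a). \]
Let $\cH(\xi)$ be the span of the $\omega^\ula$ such that $\lambda_{\xi'}=0$
for all $\xi'\neq\xi$. By (2), it is a subalgebra. The central step is the
following.

\begin{theorem}\label{series}
For all $\xi\in\Xi$ and all multiples $m$ of $d(\xi)$, we have
$b_m(\xi)\in\cH(\xi)$.
\end{theorem}

Define a homomorphism $\ch_\xi$ from the real algebra $\Lambda$ of symmetric
functions to $\cH$ by
\[ \ch_\xi(p_r)=(-1)^{m-r}\,\frac{q^{2m}-1}{1-t_\xi^r}\,b_m(\xi),
\qquad m=r\,d(\xi). \]
In view of \eqref{Xdef}, Theorem \ref{main} is equivalent to:

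\begin{theorem}\label{macd}
For every $\ula\in\cQ_n$,
\[ \omega^\ula=\frac1{\psi_n(q^2)}\prod_{\xi\in\Xi}u_\xi^{-n(\lambda_\xi')}\,
\ch_\xi\bigl(J_{\lambda_\xi}(u_\xi,t_\xi)\bigr). \]
\end{theorem}

The last three theorems are proved in turn in the remaining sections.

\section{Proof of Theorem \ref{hall}}
Let $A$ be the $\F_q$-algebra generated by two symbols $I,I'$, subject only to
the condition that each is a root of the minimal polynomial of $\alpha$. The
$G_n$-orbits on $\Omega_n^2$ are the isomorphism classes of $A$-modules of
dimension $2n$, and the stabilizers are their automorphism groups. So $\cH$ is
the Hall algebra of $A$, and the characteristic function of a module $M$ has
squared norm $1/|\mathrm{Aut}(M)|$. Define $x,\pi\in A$ by \eqref{xpi}, and put
$\bar I=\alpha+\bar\alpha-I$.

\begin{lemma}\label{pres}
The algebra $A$ is generated by the field $\F_q[I]$, a central element $x$, and
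$\pi$, with defining relations $\pi I=\bar I\pi$ and $\pi^2=x(x-1)$.
\end{lemma}
\begin{proof}
We may extend scalars to $k$. Then $A$ is freely generated by the idempotents
\begin{equation}\label{idem}
e=\frac{I-\bar\alpha}{\alpha-\bar\alpha},\qquad
e'=\frac{I'-\bar\alpha}{\alpha-\bar\alpha},
\end{equation}
and $x=(e-e')^2$, $\pi=ee'-e'e$. Expanding, we find $ex=xe=e-ee'e$, so $x$ is
central by symmetry. Likewise $\pi e=(1-e)\pi$, $\pi^2=x(x-1)$, and
\[ e'=(1-x)e+x(1-e)+(2e-1)\pi. \]
Conversely, the stated relations imply that the right-hand side is an
idempotent $e'$ with $(e-e')^2=x$ and $ee'-e'e=\pi$.
\end{proof}

Every finite $A$-module is canonically the direct sum of its primary parts for
$x$. Hence $\cH$, with its inner product, is the tensor product over $a$ of the
Hall algebras of the rings $A_a=A\otimes_{\F_q[x]}\mathfrak o_a$, where
$\mathfrak o_a$ is the completion of $\F_q[x]$ at $a$.

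If $a\neq0,1$, then $x(x-1)$ is a unit of $\mathfrak o_a$, and so is a norm
from $\F_{q^2}\otimes\mathfrak o_a$. Therefore
$A_a\cong M_2(\mathfrak o_a)$, and $A_a$-modules are equivalent to
$\mathfrak o_a$-modules. If $a=0$ or $1$, then $A_a$ is the skew power series
ring $\F_{q^2}[[\pi]]$, a noncommutative discrete valuation ring with residue
field of size $q_a=q^2$. Its finite modules are the sums
$\bigoplus_iA_a/\pi^{\mu_i}A_a$. This proves the classification of orbits by
type.

In both cases the Hall algebra of $A_a$ is the classical one with parameter
$q_a$, and the automorphism groups have the classical orders. For $a=0,1$ the
reasons are as follows. If $M$ has type $\mu$, then $\mathrm{End}(M)$ has
$q_a^{\sum_{i,j}\min(\mu_i,\mu_j)}$ elements, and its quotient by the radical
is $\prod_iM_{m_i(\mu)}(\F_{q_a})$. If $W$ is a submodule of $\ker\pi$, the
type of $M/W$ is determined by the dimensions of the spaces $W\cap\pi^iM$. So
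the count \cite[II(4.6)]{mac} is unchanged, and it determines the
multiplication, because the semisimple modules generate the algebra as in
\cite[II(2.3)]{mac}.

By \cite[III(3.4)]{mac}, we may therefore identify the Hall algebra of $A_a$
with $\Lambda\otimes\mathbb C$, sending the characteristic function of type
$\mu$ to $q_a^{-n(\mu)}P_\mu(q_a^{-1})$, where $P_\mu$ is the Hall--Littlewood
function. By the definition of Green polynomials, the power sum $p_\tau$ becomes
the function $\mu\mapsto Q^\mu_\tau(q_a)$. Part (1) now follows from their
orthogonality relations \cite[III.7]{mac}.

For (2), let $E_i$ be a unitary representation affording $\chi_i$. There is an
equivariant family of unit vectors $v_I\in E_i$ such that
$\omega_{\chi_i}(I,I')=\langle v_I,v_{I'}\rangle$. Realize the representation
induced from the block triangular subgroup $P$ on functions
$G_n\to E_1\otimes E_2$, the inner product being a sum over $G_n/P$. For
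$I\in\Omega_n$, put $\tilde v_I(g)=v_{I_1}\otimes v_{I_2}$ if $g^{-1}Ig$ lies
in $P$ and has diagonal blocks $I_1,I_2$, and put $\tilde v_I(g)=0$ if
$g^{-1}Ig\notin P$. This family is equivariant, and
\[ \langle\tilde v_I,\tilde v_{I'}\rangle
=(\omega_{\chi_1}\cdot\omega_{\chi_2})(I,I'). \]
Projecting to the irreducible summands gives (2). \qed

\medskip
We record two facts for later use. The constant function $\mathbf 1$,
restricted to $a$-primary modules, corresponds to a complete symmetric function
\cite[III.4, Example 1]{mac}. Hence
\begin{equation}\label{const}
\langle p_r(a),\mathbf 1\rangle=\frac1{q_a^r-1}.
\end{equation}
Next, put $\epsilon(f)=f(I,I)/\psi_n(q^2)$ for $f\in\cH_n$. The $I$-stable
subspaces are counted by Gaussian binomial coefficients in $q^2$, so
$\epsilon:\cH\to\mathbb C$ is an algebra homomorphism. From the formula for
$Q^\mu_{(r)}$ and $\varphi_m(\xi,0)=1$ we get
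\begin{equation}\label{epsb}
\epsilon(b_m(\xi))=\frac{(-1)^{m-1}}{q^{2m}-1}.
\end{equation}

\section{Proof of Theorem \ref{series}}
Fix $m$. For each $\xi\neq1$ with $d(\xi)\mid m$ we will construct a function
$f_\xi\in\cH(\xi)$ as the trace function of a complex of sheaves, and then
extract $b_m(\xi)$ from it by an orthogonal projection. Sheaves have
coefficients in $\overline{\mathbb Q}_l\cong\mathbb C$, with $l\nmid q$.
Intersection complexes are normalized to lie in degree $0$ generically. Let
$\cL_\xi$ be the Kummer local system on $\mathbb G_m$ attached to $\xi\in L$,
and $\cL_\xi(\delta)$ its pull-back by an invertible function $\delta$.

We need the sheaf-theoretic description of Deligne--Lusztig characters. Let $T$
be a rational maximal torus of $GL_N$, and $\theta$ a character of its rational
points. Tensor the intersection complex of $GL_N\times_{T/S_N}T$ with the rank
one local system on $T$ given by $\theta$, and let $\cK_{T,\theta}$ be the
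direct image on $GL_N$. Then:
\begin{itemize}
\item[(K1)] the trace function of $\cK_{T,\theta}$ is $R_T^\theta$;
\item[(K2)] if $(T,\theta)$ has weight $\{\zeta_1,\dots,\zeta_N\}$, then over
$k$ the complex $\cK_{T,\theta}$ is the direct image of
$\bigotimes_j\cL_{\zeta_j}(g|_{W_j/W_{j-1}})$ from the variety of pairs
$(g,W_\bullet)$, where $W_\bullet$ is a complete flag fixed by $g$.
\end{itemize}
These results are Lusztig's \cite{lgreen}; for their validity for all $q$, see
\cite{laumon} and \cite[Theorem 5.5]{shoji}.

We begin in rank one. Let $U=\A^1\setminus\{0,1\}$, and define
$\nm:(\A^1\setminus\{-1\})^2\to\A^1$ by $\nm(v,w)=vw$. For $\xi\neq1$ put
\[ \cF_\xi=R^1\nm_!\,\cL_\xi\Bigl(\frac{1+v}{1+w}\Bigr). \]

\begin{lemma}\label{rankone}
\begin{enumerate}
\item The corresponding sheaves $R^i\nm_!$ vanish for $i\neq1$.
\item $\cF_\xi$ is lisse of rank $2$ on $U$. At each of $0$ and $1$, its local
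monodromy is unipotent and nontrivial, and its stalk is the line of inertia
invariants.
\item If $d(\xi)\mid m$, then $\cF_\xi$ has a Weil structure over $\F_{q^m}$
with trace function $S_m(\xi,\cdot)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Over $y\neq0$ the fibre is $\mathbb G_m\setminus\{-1,-y\}$, with the local
system $\cL_\xi(v(1+v)/(v+y))$. Over $0$ it is two copies of
$\A^1\setminus\{-1\}$ meeting in a point. In each case it is an affine curve,
and the local system is tame and nonconstant on each component. This gives (1).
Taking Euler characteristics shows that the stalks at $0$ and $1$ have
dimension $1$.

On $\mathbb G_m$, the sheaf $\cF_\xi$ is, up to shift, the multiplicative
convolution with compact supports of $\cL_\xi(1+v)$ and $\cL_{\xi^{-1}}(1+w)$.
It is therefore the hypergeometric sheaf with characters $(1,1)$ at $0$,
characters $(\xi,\xi^{-1})$ at $\infty$, and singular point $1$. The two lists
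are disjoint. By \cite[Theorem 8.4.2]{katz}, the sheaf is lisse of rank $2$ on
$U$, its monodromy at $0$ is a single unipotent Jordan block, and its monodromy
at $1$ is a tame pseudoreflection of determinant $1$. Since $\nm$ is affine,
Artin's theorem \cite[4.1]{bbd} and (1) give $\cF_\xi[1]\in{}^pD^{\ge0}$. So
$\cF_\xi$ has no nonzero section of finite support, and its stalks embed in the
inertia invariants. This proves (2).

If $\xi^{q^m}=\xi$, then (3) is the trace formula. Otherwise
$\xi^{q^m}=\xi^{-1}$. In that case we regard $(1+v,1+w)$ as a point of the
torus over $\F_{q^m}$ whose rational points are $\F_{q^{2m}}^\times$. Our local
system is the one given by the character $\langle\cdot,\xi\rangle_{2m}$ of this
torus, and $\nm$ becomes the norm. We multiply the resulting Weil structure on
$\cF_\xi$ by $-1$.
\end{proof}

Give $\A^m$ the Frobenius map
$F(y_1,\dots,y_m)=(y_m^q,y_1^q,\dots,y_{m-1}^q)$. Its fixed points are
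identified with $\F_{q^m}$ by the first coordinate. Put
$\xi_i=\sigma^{1-i}(\xi)$, and consider the local system
\[ \cG=\cF_{\xi_1}\boxtimes\dots\boxtimes\cF_{\xi_m}\quad\text{on }U^m. \]
The pull-back of $\cF_{\xi_i}$ by $y\mapsto y^q$ is $\cF_{\xi_{i-1}}$. These
identifications, with the Weil structure of Lemma \ref{rankone}(3) used once to
close the cycle, give an isomorphism $F^*\cG\cong\cG$. This is tensor
induction, and the trace at $y\in\F_{q^m}$ is $S_m(\xi,y)$.

Let $V=k^{2m}$. Let $Z$ be the variety of pairs $(I,I')$ of diagonalizable
operators on $V$, each having eigenvalues $\alpha$ and $\bar\alpha$ with
multiplicity $m$. It is smooth and irreducible, and for the standard Frobenius
map $Z^F=\Omega_m^2$. By \eqref{idem} we may also view its points as pairs
$(e,e')$ of idempotents of rank $m$.

Let $Z^\circ$ be the dense open subset where $\pi$ is invertible. There $\pi$
interchanges $eV$ and $(1-e)V$, so the characteristic polynomial of $x$ on $V$
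is the square of that on $eV$. By density this holds on all of $Z$. Thus the
characteristic polynomial on $eV$ defines an $F$-equivariant morphism
$Z\to\A^m/S_m$. Put
\[ \widehat Z=Z\times_{\A^m/S_m}\A^m, \]
and let $\pr:\widehat Z\to Z$ be the projection, which is finite and flat. Let
$Z'\subset Z^\circ$ be the open subset where $x$ has $m$ distinct eigenvalues.
Its preimage $\widehat Z'$ is smooth and dense in $\widehat Z$, and we pull
$\cG$ back to it. Define
\[ \widehat\cC=\IC(\widehat Z,\cG),\qquad
\cC=\pr_*\widehat\cC=\IC(Z,\pr_*\cG). \]
Both inherit Weil structures. The trace function $f_\xi$ of $\cC$ is
$G_m$-invariant by construction, so it lies in $\cH_m$.

\begin{proposition}\label{weight}
We have $f_\xi\in\cH(\xi)$.
\end{proposition}
\begin{proof}
We first exhibit $\cC$, over $k$, as a summand of a simpler complex. Let
$\overline Y$ be the variety of triples $(e,e',V_\bullet)$, where
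$(e,e')\in Z$ and $V_\bullet$ is a complete flag, such that $e$ and $e'$
preserve each $V_{2i}$ and have rank $1$ on each $V_{2i}/V_{2i-2}$. The
projection $\overline Y\to Z$ is proper. Let
\[ e_i,e_i':V_{2i-1}/V_{2i-2}\to V_{2i}/V_{2i-1}\qquad(1\le i\le m) \]
be the maps induced by $e$ and $e'$, and let $Y\subset\overline Y$ be the open
subset where all of them are nonzero. On $Y$ we have the invertible functions
$\delta_i=e_i'/e_i$ and the local system
$\cM=\bigotimes_i\cL_{\xi_i}(\delta_i)$. Let $\cA$ be its direct image with
compact supports on $Z$.

For a fixed flag, the possible $e$ form one orbit of the stabilizer of
$(V_{2i})$. This orbit maps smoothly onto a product of $m$ copies of the
surface of $2\times2$ idempotents of rank $1$. On that surface the lower left
entry vanishes simply along two disjoint lines. Hence $\overline Y$ is smooth,
$\overline Y\setminus Y$ is a divisor with normal crossings, and the monodromy
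of $\cM$ around each component is some $\xi_i^{\pm1}\neq1$. The extension of
$\cM$ by zero is therefore $\IC(\overline Y,\cM)$. By the decomposition theorem
\cite[5.3.8, 5.4.5]{bbd}, $\cA$ is a direct sum of shifted simple perverse
sheaves.

At a point of $Z'$, the space $V$ is the sum of the $m$ eigenplanes of $x$, and
these are pairwise non-isomorphic simple modules for $e,e'$. A point of $Y$
above it consists of an ordering of the planes, together with a line in each
plane which is stable under neither $e$ nor $e'$. The plane with eigenvalue $y$
has a basis, unique up to a common scalar, in which
\[ e=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad
e'=\begin{pmatrix}1-y&1-y\\y&y\end{pmatrix}. \]
The permitted lines are spanned by the vectors $(1-y,\,v+y)$ with
$v\neq0,-1,-y$. For such a line the corresponding function $\delta_i$ equals
\[ \frac{v(1+v)}{v+y}=\frac{1+v}{1+w},\qquad\text{where }w=y/v. \]
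So, over $Z'$, the map $Y\to\widehat Z$ is a base change of the $m$-th power of
$\nm$. By Lemma \ref{rankone}(1) and the K\"unneth formula,
$\cA[m]|_{Z'}\cong\pr_*\cG$. It follows that $\cC$ is a direct summand of
$\cA[m]$.

Now fix $I_0\in\Omega_m$, and define $\iota:GL_{2m}\to Z$ by
$\iota(g)=(I_0,gI_0g^{-1})$. Let $(T,\theta)$ be a pair for $GL_{2m}$ whose
weight $\{\zeta_j\}$ differs from
$\{\xi_1,\xi_1^{-1},\dots,\xi_m,\xi_m^{-1}\}$. We claim that
\begin{equation}\label{vanish}
H_c^*(GL_{2m},\iota^*\cA\otimes\cK_{T,\theta})=0.
\end{equation}
By (K2) and base change, this is the cohomology of a rank one local system on
\[ \{(g,V_\bullet,W_\bullet)\mid(\iota(g),V_\bullet)\in Y,\
gW_\bullet=W_\bullet\}. \]
Map this variety to triples of flags by
$(V_\bullet,g^{-1}V_\bullet,W_\bullet)$. Each nonempty fibre is a coset $Bg$,
where $B$ is the common stabilizer of $V_\bullet$ and $W_\bullet$. The
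eigenvalues $b_j$ of $b\in B$ on $V_j/V_{j-1}$ identify the quotient of $B$ by
its unipotent radical with $\mathbb G_m^{2m}$. Replacing $g$ by $bg$ multiplies
$\delta_i$ by $b_{2i}/b_{2i-1}$. It multiplies the eigenvalues of $g$ on the
spaces $W_j/W_{j-1}$ by the $b_j$, taken in some fixed order. So on the fibre
our local system is pulled back from a Kummer local system on
$\mathbb G_m^{2m}$, which is nontrivial because the weights differ. Its
cohomology vanishes, and \eqref{vanish} follows.

The vanishing passes to the summand $\cC$. By (K1) and the trace formula,
\[ \sum_{g\in G_m}f_\xi(\iota(g))R_T^\theta(g)=0. \]
Hence $\sum_gf_\xi(\iota(g))\chi(g)=0$ for every constituent $\chi$ of
$\Ind_{H_m}^{G_m}(1)$ whose weight is not $\{\xi_i^{\pm1}\}$. This sum is
$|G_m|/\chi(1)$ times the coefficient of $\omega_\chi$ in $f_\xi$. The
constituents of weight $\{\xi_i^{\pm1}\}$ are exactly those with
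$\omega_\chi\in\cH(\xi)$.
\end{proof}

We need the values of $f_\xi$ only at primary pairs, and at $a=0,1$ only
partial information is required.

\begin{proposition}\label{values}
Let $z\in Z^F$ be $a$-primary, with $\mu_a=\mu$.
\begin{enumerate}
\item If $a\neq0,1$, then
$f_\xi(z)=Q^\mu_{(m/|a|)}(q_a)\sum_{y\in a}S_m(\xi,y)$.
\item If $a=0$ or $1$, then $f_\xi(z)=\Gamma(\mu)S_m(\xi,a)$, for a number
$\Gamma(\mu)$ which depends on neither $\xi$ nor $a$.
\end{enumerate}
\end{proposition}
\begin{proof}
The value $f_\xi(z)$ is the sum of the traces of $\widehat\cC$ at the points
$(z,y)$ with $y\in a$.

(1) Above $Z^\circ$ we have $\widehat\cC=\IC(\widehat Z)\otimes\cG$. So we must
show that $\IC(\widehat Z)$ has trace $Q^\mu_{(m/|a|)}(q_a)$ at $(z,y)$. Let
$Z^\sharp\to Z^\circ$ be the $GL_m$-torsor of isomorphisms $\beta:k^m\to eV$.
Raising the entries of $\beta$ to the $q$-th power and then applying $\pi$
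defines a lift of $F$ to $Z^\sharp$. By Lemma \ref{pres}, the basis
$(\beta,\pi\beta)$ of $V$ and the matrix $g=\beta^{-1}x\beta$ give an
isomorphism
\[ Z^\sharp\cong GL_{2m}\times\{g\in GL_m\mid\det(1-g)\neq0\}. \]
Both maps $Z\leftarrow Z^\sharp\to GL_m$ are smooth, commute with $F$, and lie
over $\A^m/S_m$. Therefore the intersection complexes of $\widehat Z$ and of
$GL_m\times_{\A^m/S_m}\A^m$ have the same pull-back to
$Z^\sharp\times_{\A^m/S_m}\A^m$. The two Frobenius isomorphisms on this
pull-back agree generically, and hence everywhere.

By Lang's theorem, $Z^\sharp$ has an $F$-fixed point above $z$. Its image
$g\in GL_m(\F_q)$ has Jordan type $\mu$ at each eigenvalue in $a$. The trace we
want is thus the trace $s(g,y)$ of the second intersection complex at $(g,y)$.
Let $T$ be the torus with rational points $\F_{q^m}^\times$. By (K1) and
Green's character formula,
\[ \sum_{y\in a}s(g,y)\theta(y)=R_T^\theta(g)
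=Q^\mu_{(m/|a|)}(q_a)\sum_{y\in a}\theta(y) \]
for every character $\theta$. Hence $s(g,y)=Q^\mu_{(m/|a|)}(q_a)$.

(2) Let $a=0$. Intermediate extension commutes with \'etale localization, and
each coordinate $y_i$ maps the strict henselization of $\widehat Z$ at $(z,0)$
to that of $\A^1$ at $0$. Consequently the stalk of $\widehat\cC$ at $(z,0)$,
with its Frobenius action, depends on $\xi$ only through the representation of
the Weil group of $\F_{q^m}((y))$ defined by $\cF_\xi$.

By Lemma \ref{rankone}, this representation has dimension $2$ and nontrivial
unipotent monodromy, and Frobenius acts on the inertia invariants by
$c=S_m(\xi,0)$. The other Frobenius eigenvalue is then $q^mc$. So the
representation is the twist of one fixed representation by the unramified
character with value $c$. Twisting by $c$ multiplies the Weil structure of
$\cG$ by $c$, because that of $\cF_\xi$ was used exactly once. This proves (2)
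for $a=0$.

The involution $(e,e',(y_i))\mapsto(e,1-e',(1-y_i))$ of $\widehat Z$ commutes
with $F$. It replaces $x,\pi$ by $1-x,-\pi$, and so interchanges $\mu_0$ and
$\mu_1$. Applying the same argument to the pull-back of $\cF_\xi$ by
$y\mapsto1-y$ gives the case $a=1$, with the same $\Gamma(\mu)$.
\end{proof}

We can now finish the proof of Theorem \ref{series}. Let $D\subset\cH_m$ be the
span of all products of two spherical functions of positive degree, and let
$\Pi$ be the orthogonal projection of $\cH_m$ onto $D^\perp$. By Theorem
\ref{hall}(2), each such product involves constituents of a single weight.
Hence $\Pi$ preserves each $\cH(\xi)\cap\cH_m$. By Theorem \ref{hall}(1), the
functions $p_{m/|a|}(a)$ with $a\subset\F_{q^m}$ form an orthogonal basis of
$D^\perp$.

Formula \eqref{const} gives $\Pi(\mathbf 1)=b_m(1)/m$, which settles the case
$\xi=1$. For $\xi\neq1$, Propositions \ref{weight} and \ref{values} show that
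$\cH(\xi)$ contains
\begin{align*}
\Pi(f_\xi)={}&\sum_{a\neq0,1}\Bigl(\sum_{y\in a}S_m(\xi,y)\Bigr)p_{m/|a|}(a)\\
&\quad+C\bigl(S_m(\xi,0)p_m(0)+S_m(\xi,1)p_m(1)\bigr),
\end{align*}
where $C$ is \textbf{independent of $\xi$}. This function is orthogonal to
$\mathbf 1\in\cH(1)$. By \eqref{const} and \eqref{Sfacts}, that means
\begin{equation}\label{Ceq}
\Bigl(\frac C{q^{2m}-1}-\frac1{q^m-1}\Bigr)\bigl(1+S_m(\xi,1)\bigr)=0.
\end{equation}

If $q^m\ge3$, some $\xi\neq1$ has $S_m(\xi,1)=1$. Indeed, when $\xi^{q^m}=\xi$
the definition gives $S_m(\xi,1)=\langle-1,\xi\rangle_m$, so for $q^m\ge4$ any
nontrivial character of $\F_{q^m}^\times/\{\pm1\}$ will serve. For $q^m=3$,
take $\xi$ of order $4$; the three terms of $S_1(\xi,1)$ are then $1$ and
$\pm\sqrt{-1}$. Thus \eqref{Ceq} forces $C=q^m+1$, and
$\Pi(f_\xi)=(q^m+1)b_m(\xi)$ for every $\xi\neq1$.

Finally, if $q^m=2$, the only nontrivial $\xi$ has order $3$. Here $\cH_1$ has
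dimension $2$, and $b_1(\xi)=p_1(0)-p_1(1)$ is orthogonal to $\mathbf 1$, as
required. \qed

\section{Proof of Theorem \ref{macd}}
Fix $\xi\in\Xi$, and drop it from the notation $d,u,t,\gamma$. Note that
$0<u\le\frac12$ and $|t|\le\frac12$.

\begin{lemma}\label{bnorm}
For $m=rd$, the function $b_m(\xi)$ is real-valued, and
\[ \langle b_m(\xi),b_m(\xi)\rangle
=\frac{r\,\gamma^r(1-u^r)(1-t^r)}{(q^{2m}-1)^2}. \]
\end{lemma}
\begin{proof}
Apply Theorem \ref{series} in degree $1$ over the field $\F_{q^m}$. Since
$\varphi_m(\xi,0)=1$, it shows that $\varphi_m(\xi,\cdot)$ is the spherical
function of $GL_2(\F_{q^m})/\F_{q^{2m}}^\times$ labelled by $\{\xi,\xi^{-1}\}$.
In particular it is real. The corresponding character has degree
$\Delta=1$ if $\xi=1$, and $\Delta=q^m$ if $\xi=\eta$. Otherwise
$\Delta=q^m\pm1$ according as $\xi^{q^m}=\xi^{\pm1}$.

Put $c(y)=q^{2m}-1$ for $y=0,1$, and $c(y)=q^m-1$ for other $y$. From
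\eqref{Sdef} we have $\varphi_m(\xi,y^q)=\varphi_m(\xi^q,y)$, so Theorem
\ref{hall}(1) gives
\[ \langle b_m(\xi),b_m(\xi)\rangle=\sum_{i=0}^{m-1}\ \sum_{y\in\F_{q^m}}
\frac{\varphi_m(\xi,y)\,\varphi_m(\xi^{q^i},y)}{c(y)}. \]
The inner sum is the inner product of two spherical functions over $\F_{q^m}$.
It vanishes unless $d\mid i$, and then by \eqref{norm} it equals
$|GL_2(\F_{q^m})|/((q^{2m}-1)^2\Delta)$. In each row of \eqref{table},
\[ \frac{|GL_2(\F_{q^m})|}{\Delta}
=\frac{q^{4m}(1-q^{-m})(1-q^{-2m})}{\Delta}=\gamma^r(1-u^r)(1-t^r); \]
in the last row one uses $\Delta=q^m+(-1)^r$.
\end{proof}

From now on we consider only real-valued functions. Theorem \ref{hall}(1) says
that $\cH$ is the symmetric algebra on the span of the $p_r(a)$, with the inner
product of two products given by the permanent of the inner products of their
factors. The $b_m(\xi)$ are mutually orthogonal elements of that span. So Lemma
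\ref{bnorm} and \eqref{epsb} give
\begin{equation}\label{iso}
\begin{gathered}
\langle\ch_\xi(p_\mu),\ch_\xi(p_\nu)\rangle
=\delta_{\mu\nu}\,\gamma^{|\nu|}z_\nu\prod_j\frac{1-u^{\nu_j}}{1-t^{\nu_j}},\\
\epsilon(\ch_\xi(p_r))=\frac{(-1)^{r-1}}{1-t^r}.
\end{gathered}
\end{equation}
In particular $\ch_\xi$ is injective. By Theorem \ref{series} and a count of
dimensions, its image is $\cH(\xi)$. We identify $\Lambda$ with $\cH(\xi)$, and
write $\omega^\lambda$ for the spherical function in $\cH(\xi)$ with
$\lambda_\xi=\lambda$.

Up to the factor $\gamma^r$ in degree $r$, the inner product \eqref{iso} is
Macdonald's. We recall from \cite[VI.2, VI.4, VI.8]{mac} that the
$J_\lambda=J_\lambda(u,t)$ are an orthogonal basis, and that the functions
$g_r=J_{(r)}/(u;u)_r$ have the following properties:
\begin{itemize}
\item $\langle g_r,f\rangle=\gamma^rf(1,0,0,\dots)$ for $f$ of degree $r$, and
$\|g_r\|^2=\gamma^r(t;u)_r/(u;u)_r$;
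\item the products $g_\mu=\prod_ig_{\mu_i}$ form a basis, and $g_\mu$ lies in
the span of the $J_\lambda$ with $\lambda\ge\mu$ in dominance order.
\end{itemize}
Taking the leading coefficient in $w$ of \eqref{spec}, we also have
\begin{equation}\label{epsJ}
\epsilon(J_\lambda)=u^{n(\lambda')}>0.
\end{equation}

As with zonal polynomials \cite[VII.2]{mac}, orthogonality and triangularity
will identify all the $\omega^\lambda$ once the one-row case is known. For that
case we use the character degrees. For $f\neq0$ put
$\kappa(f)=\epsilon(f)/\|f\|$.

\begin{lemma}\label{kappa}
For $r\ge2$ we have $0<\kappa(\omega^{(r)})=\kappa(g_r)<|\kappa(p_r)|$.
\end{lemma}
\begin{proof}
Both $\kappa(\omega^{(r)})$ and $\kappa(g_r)$ are positive. By \eqref{iso} and
\eqref{epsJ},
\[ \kappa(g_r)^2=\frac{\gamma^{-r}u^{r(r-1)}}{(t;u)_r(u;u)_r},\qquad
\kappa(p_r)^2=\frac{\gamma^{-r}}{r(1-u^r)(1-t^r)}. \]
By \eqref{norm}, $\kappa(\omega_\chi)^2=q^{-n}\chi(1)/\psi_{2n}(q)$ for
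$\omega_\chi\in\cH_n$. So \eqref{degree} shows that, in the four rows of
\eqref{table}, $\kappa(\omega^{(r)})^2$ is $q^{-3rd}$ times
\[ \frac{q^{-r(2r-1)}}{(q^{-1};q^{-1})_{2r}},\qquad
\frac{u^{r(r-1)}}{(u;u)_r(u^2;u)_r},\qquad
\frac{u^{r(r-1)}}{(u;u)_r^2},\qquad
\frac{u^{r(r-1)}}{(u^2;u^2)_r} \]
respectively. In each case the result is $\kappa(g_r)^2$.

The strict inequality is equivalent to
\begin{equation}\label{ineq}
r\,u^{r(r-1)}<\frac{(t;u)_r\,(u;u)_{r-1}}{1-t^r}.
\end{equation}
The left side is at most $2u^2$. On the right we use the bound
$\prod(1-c_i)\ge1-\sum c_i$ for $c_i\in[0,1]$.
\begin{itemize}
\item In the first row, $u\le\frac14$ and $0<t\le\frac12$. The left side is at
most $\frac18$, and the right side is at least $\frac13\cdot\frac23$.
\item In the second and third rows, $0<t\le u\le\frac13$, since
$\F_{q^d}^\times$ has a nontrivial character. The left side is at most
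$\frac29$, and the right side is at least $\frac12\cdot\frac12$.
\item In the fourth row, $t=-u$. The left side is at most $\frac12$, and the
right side is $(u^2;u^2)_{r-1}(1+u^r)/(1-t^r)\ge\frac23$.
\end{itemize}
So \eqref{ineq} always holds.
\end{proof}

\begin{proposition}\label{prop}
For every partition $\lambda$, the function $\omega^\lambda$ is a positive
multiple of $J_\lambda$.
\end{proposition}
\begin{proof}
By \eqref{epsJ} it suffices to prove proportionality. We use induction on
$r=|\lambda|$. The cases $r\le1$ are trivial, so let $r\ge2$.

Let $\cN$ be the span of the products $\omega^\mu\cdot\omega^\nu$, where $\mu$
and $\nu$ are nonzero, $|\mu|+|\nu|=r$, and at least one of them has more than
one row. We have three elements orthogonal to $\cN$:
\begin{itemize}
\item $\omega^{(r)}$, because by Theorem \ref{hall}(2) and the
Littlewood--Richardson rule, $\omega^\mu\cdot\omega^\nu$ involves only
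$\omega^\lambda$ with $\lambda\supseteq\mu$ and $\lambda\supseteq\nu$;
\item $g_r$, by the induction hypothesis, because $J_\mu(1,0,0,\dots)=0$ when
$\mu$ has more than one row;
\item $p_r$, by \eqref{iso}.
\end{itemize}
For $0<i<r$, the coefficient of $\omega^{(i)}$ in $p_1^i$ is nonzero, since
$\langle g_i,p_1^i\rangle\neq0$. Hence $\omega^{(i)}\cdot\omega^{(r-i)}$ is a
multiple of $p_1^r$ modulo $\cN$. It follows that $\cN$, $p_1^r$ and $p_r$ span
the degree $r$ part of $\Lambda$. So the orthogonal complement of $\cN$ there
has dimension at most $2$, and is spanned by $g_r$ and $p_r$.

Write
\[ \frac{\omega^{(r)}}{\|\omega^{(r)}\|}
=c_1\frac{g_r}{\|g_r\|}+c_2\frac{p_r}{\|p_r\|}. \]
Since $p_1$ is a positive multiple of $\omega^{(1)}$, Theorem \ref{hall}(2)
gives $\langle\omega^{(r)},p_1^r\rangle\ge0$. Therefore $c_1\ge0$, and the
triangle inequality gives $|1-c_1|\le|c_2|$. On the other hand, applying
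$\epsilon$ and the equality in Lemma \ref{kappa}, we find
\[ (1-c_1)\,\kappa(g_r)=c_2\,\kappa(p_r). \]
By the strict inequality in that lemma, this forces $c_2=0$. Thus
$\omega^{(r)}$ is proportional to $g_r$.

For every $\mu\vdash r$, the function $g_\mu$ is now a multiple of
$\prod_i\omega^{(\mu_i)}$. Every constituent of a product of Schur functions
dominates the union of their partitions. Also, each of $2\lambda\ge2\mu$ and
$\lambda\cup\lambda\ge\mu\cup\mu$ implies $\lambda\ge\mu$. So Theorem
\ref{hall}(2) shows that $g_\mu$ lies in the span of the $\omega^\lambda$ with
$\lambda\ge\mu$. Refine dominance to a total order, and apply the Gram--Schmidt
process to the $g_\mu$ in decreasing order. Up to scalars, the result is both
the basis $(\omega^\lambda)$ and the basis $(J_\lambda)$.
\end{proof}

Finally, let $\ula\in\cQ_n$ be arbitrary. The constituent labelled by $\ula$ is
the Harish-Chandra induction of those labelled by its separate partitions
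$\lambda_\xi$. By Theorem \ref{hall}(2) and Proposition \ref{prop}, the product
$\prod_\xi\ch_\xi(J_{\lambda_\xi}(u_\xi,t_\xi))$ is therefore a multiple of
$\omega^\ula$. By \eqref{epsJ}, the homomorphism $\epsilon$ takes this product
to $\prod_\xi u_\xi^{n(\lambda_\xi')}$, and it takes $\omega^\ula$ to
$1/\psi_n(q^2)$. This proves Theorem \ref{macd}, and with it Theorem
\ref{main}. \qed

\end{document}
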